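\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A shooting approach to normalized solutions]{A shooting approach to normalized solutions for the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jeanjean, Zhang and Zhong on positive solutions with prescribed mass of
\[
-\Delta u+\lambda u=g(u),\quad u\in H^1(\RN),\ N\ge1.
\]
After one rescaling, the radial initial value problem depends on a point of a compact square, and the solutions come from the Poincar\'e--Miranda theorem in that square. All the assertions of existence, of multiplicity and of non-existence for small mass follow under the original hypotheses. The remaining assertion, non-existence for large mass, is false as originally stated. We give a counterexample and prove the assertion under a condition on $g$ which is both necessary and sufficient.

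\medskip
\noindent{\bf Key words:} Shooting method, Schr\"odinger equation, positive normalized solution.

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 35J61, 35Q55, 34B40.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the masses carried by the positive solutions of
\begin{equation}\label{NLS}
-\Delta u+\lambda u=g(u)\quad\text{in }\RN .
\end{equation}
The equation describes the standing waves $e^{i\lambda t}u(x)$ of a nonlinear Schr\"odinger equation. Since the evolution preserves the $L^2$-norm, it is natural to leave $\lambda$ free and to impose
\begin{equation}\label{norm}
\int_{\RN}u^2\,dx=a,\quad a>0.
\end{equation}
Throughout, a \emph{positive solution} is a pair $(\lambda,u)\in(0,\infty)\times H^1(\RN)$ which satisfies \eqref{NLS} with $u>0$. Its \emph{mass} is $\|u\|_2^2$.

For a pure power $g(s)=s^{p-1}$ below the Sobolev exponent, scaling produces every mass, unless $p$ equals
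\[
p_c:=2+\frac4N .
\]
In that case the only mass is $\|U\|_2^2$, where $U\in H^1(\RN)$ is the positive radial solution of $-\Delta U+U=U^{p_c-1}$. For general $g$, the traditional tools are constrained minimization when the growth is below $p_c$, see \cite{Lions,Stuart}, and constrained minimax when it is above, see \cite{Jeanjean}.

Following the work \cite{BZZ} on systems, Jeanjean, Zhang and Zhong \cite{JZZ} treated all the regimes together by continuation in $\lambda$. Their argument combines blow-up analysis as $\lambda\to0$ and $\lambda\to\infty$, local uniqueness deduced from non-degeneracy, the mountain pass characterization of ground states, Hofer's index formula and the Leray--Schauder theorem. Several of the regimes have also been studied by variational methods, for nonlinearities which need only be continuous. We mention \cite{CGIT,Schino} for mass critical problems and \cite{CGT} for mixed and mass supercritical ones. We know of no other proof that covers all the cases of \cite{JZZ}.

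Let $G(s)=\int_0^sg$, and let $2^*=\frac{2N}{N-2}$ if $N\ge3$ and $2^*=\infty$ if $N=1,2$. The hypotheses of \cite{JZZ} are as follows. (We use the numbering of its arXiv version, where $g(0)=0$ is recorded in Remark 1.1.)
\begin{itemize}
\item[(G1)] $g\in C^1([0,\infty))$, $g(0)=0$ and $g>0$ on $(0,\infty)$.
\item[(G2)] For some $\alpha,\beta\in(2,2^*)$ and $\mu_1,\mu_2>0$,
\[
\lim_{s\to0^+}\frac{g'(s)}{s^{\alpha-2}}=\mu_1(\alpha-1),\qquad
\lim_{s\to\infty}\frac{g'(s)}{s^{\beta-2}}=\mu_2(\beta-1).
\]
\item[(G3)] No positive, radial, decreasing $u\in C^2(\RN)$ satisfies $-\Delta u=g(u)$.
\end{itemize}
For large masses one more condition comes into play.
\begin{itemize}
\item[(G4)] $sg(s)\ge2G(s)$ for all $s>0$, and the inequality is always strict if $N=1$.
\end{itemize}
Put $c_i=\mu_i^{-N/2}\|U\|_2^2$ for $i=1,2$, and
\[
m_0=\begin{cases}0&\text{if }\alpha<p_c,\\ c_1&\text{if }\alpha=p_c,\\ \infty&\text{if }\alpha>p_c,\end{cases}
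\qquad\qquad
m_\infty=\begin{cases}\infty&\text{if }\beta<p_c,\\ c_2&\text{if }\beta=p_c,\\ 0&\text{if }\beta>p_c.\end{cases}
\]

\begin{theorem}\label{main}
Let $N\ge1$ and let $g$ satisfy (G1)--(G3).
\begin{itemize}
\item[(a)] {\bf(existence)} For every $a$ strictly between $m_0$ and $m_\infty$, problem \eqref{NLS}--\eqref{norm} has a positive radial solution.
\item[(b)] {\bf(multiplicity)} It has at least two positive radial solutions for all small $a$ if $m_0=m_\infty=0$, and for all large $a$ if $m_0=m_\infty=\infty$.
\item[(c)] {\bf(small masses)} If $m_0,m_\infty>0$, the masses of the positive solutions are bounded away from $0$.
\item[(d)] {\bf(large masses)} If $m_0,m_\infty<\infty$, the masses of the positive solutions are bounded above if and only if (G4) holds.
\end{itemize}
\end{theorem}

The nine cases of the main theorem of \cite{JZZ} are read off as follows.
\begin{center}
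\small
\begin{tabular}{lllll}
\hline
Case & Exponents & $(m_0,m_\infty)$ & Solutions for & None for\\
\hline
(i) & $\alpha,\beta<p_c$ & $(0,\infty)$ & all $a$ & \\
(ii) & $\alpha=\beta=p_c$ & $(c_1,c_2)$ & $a$ strictly between $c_1,c_2$ & small $a$, large $a^\dagger$\\
(iii-1) & $\alpha<\beta=p_c$ & $(0,c_2)$ & $a<c_2$ & large $a^\dagger$\\
(iii-2) & $\beta<\alpha=p_c$ & $(c_1,\infty)$ & $a>c_1$ & small $a$\\
(iv-1) & $\alpha<p_c<\beta$ & $(0,0)$ & small $a$ (two solutions) & large $a^\dagger$\\
(iv-2) & $\beta<p_c<\alpha$ & $(\infty,\infty)$ & large $a$ (two solutions) & small $a$\\
(v-1) & $p_c=\alpha<\beta$ & $(c_1,0)$ & $a<c_1$ & large $a^\dagger$\\
(v-2) & $p_c=\beta<\alpha$ & $(\infty,c_2)$ & $a>c_2$ & small $a$\\
(vi) & $p_c<\alpha,\beta$ & $(\infty,0)$ & all $a$ & \\
\hline
\end{tabular}
\end{center}
The only difference from \cite{JZZ} lies in the four entries marked $\dagger$. They are asserted there under (G1)--(G3) alone, and in that generality they are false. Part (d) proves them for exactly those $g$ for which they are true.

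\begin{example}\label{counter}
Let $N=1$ and $\beta\ge6$. Choose $g$ satisfying (G1), with $g(s)=s^3-s^5$ on $[0,\frac9{10}]$ and $g(s)=s^{\beta-1}$ on $[1,\infty)$. Then (G2) holds with $\alpha=4$, so we are in case (iii-1) or (iv-1). Also (G3) holds, because a positive concave function on $\R$ is constant. For $0<\lambda<\frac3{16}$, the classical cubic-quintic soliton $u_\lambda>0$, given by
\[
u_\lambda(x)^2=\frac{4\lambda}{1+\sqrt{1-16\lambda/3}\,\cosh(2\sqrt\lambda\,x)},
\]
satisfies $u_\lambda^2<\frac34<(\frac9{10})^2$ and therefore solves \eqref{NLS}. As $\lambda\to\frac3{16}$ we have $u_\lambda^2\to\frac34$ pointwise, so $\|u_\lambda\|_2\to\infty$.

The step of \cite{JZZ} which fails is the compactness statement of Lemma 3.1(ii). Its proof invokes \cite[Theorem 5]{BL}, which requires $g(\zeta)>\lambda\zeta$ at the first positive zero $\zeta$ of $G(s)-\lambda s^2/2$. Here, for $\lambda=\frac3{16}$, one has $\zeta^2=\frac34$ and $g(\zeta)=\lambda\zeta$.
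\end{example}

\begin{remark}
As in \cite{JZZ}, we work with $\lambda>0$, and this loses no radial solution. If $\lambda<0$, any solution $u>0$ satisfies $-\Delta u\ge|\lambda|u$, which is seen to be impossible by testing against the first Dirichlet eigenfunction of a large ball. If $\lambda=0$, a radial solution $u>0$ is strictly superharmonic, hence decreasing, and (G3) excludes it. Non-radial solutions with $\lambda=0$ lie outside the scope of (G3), both in \cite{JZZ} and here.
\end{remark}

The idea of the proof is to label a radial solution by its height $\xi=u(0)$ and by the ratio $t=\lambda\xi/g(\xi)\in[0,1]$. The rescaled equation extends continuously to the compact square $[0,1]\times[0,\infty]$, with pure powers on the sides $\xi=0$ and $\xi=\infty$. This replaces the a priori bounds and the asymptotic analysis. We also let the mass take the value $\infty$, so that the loss of compactness in Example \ref{counter} does no harm.

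Several ingredients are borrowed. Shooting for ground states goes back to Berestycki, Lions and Peletier \cite{BLP}, and shooting with two parameters by means of plane topology to McLeod and Serrin \cite{MS}. Normalizing by the maximum is the rescaling of Gidas and Spruck \cite{GS2}. The plan of joining the two limiting masses $m_0$ and $m_\infty$ is that of \cite{JZZ}. The blow-up of the mass at a finite frequency is well known for competing powers, see \cite{LRN}. Finally, Zhong \cite{Zhong} recently assumed the strict form of (G4) in order to exclude plateaus and construct a global branch for a partially confined equation.

Section \ref{sec:prelim} lists the classical results that we use and rescales $g$. Section \ref{sec:shoot} sets up the shooting problem, and Section \ref{sec:mass} shows that the mass is continuous and takes intermediate values. Theorem \ref{main} is proved in Section \ref{sec:appl}, whose second half serves only to show that (G4) is the exact condition in (d).

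We write $\|\cdot\|_2$ for the norm of $L^2(\RN)$ and identify a radial function with its profile in $r=|x|$. The interval $[0,\infty]$ carries the metric of $[0,\frac\pi2]$ through $\arctan$.

\section{Preliminaries}\label{sec:prelim}

From now on (G1)--(G3) are in force. We use four classical facts.
\begin{itemize}
\item[(F1)] \emph{Symmetry} \cite{GNN,LN}. If $f\in C^1([0,\infty))$ and $f(0)=0>f'(0)$, every classical solution $u>0$ of $-\Delta u=f(u)$ in $\RN$ which tends to $0$ at infinity is radial and decreasing about some point. By elliptic regularity this applies to the positive solutions of \eqref{NLS}, since $\beta<2^*$.
\item[(F2)] \emph{The Lane--Emden equation} \cite{GS1}. If $2<p<2^*$, then $-\Delta v=v^{p-1}$ has no radial classical solution $v>0$ in $\RN$. (For $N\le2$, positive superharmonic functions are constant.)
\item[(F3)] \emph{Uniqueness} \cite{Kwong}. The equation $-\Delta v+v=v^{p_c-1}$ has exactly one radial solution $v>0$ in $H^1(\RN)$, namely $U$. We need this only to identify the constants $c_1,c_2$.
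\item[(F4)] \emph{The Poincar\'e--Miranda theorem}, see \cite{Kulpa}. Let $\varphi,\psi$ be continuous real functions on a closed rectangle. Suppose that $\varphi\le0$ on the left side, $\varphi\ge0$ on the right side, $\psi\le0$ on the bottom and $\psi\ge0$ on the top. Then $\varphi$ and $\psi$ have a common zero.
\end{itemize}
For $N=1$, (F1) holds because a solution is even about each of its critical points, so that two critical points would make it periodic, and (F3) follows from the conservation of energy.

For $s\in[0,1]$ define
\[
h_\xi(s)=\frac{g(\xi s)}{g(\xi)}\quad(0<\xi<\infty),\qquad h_0(s)=s^{\alpha-1},\qquad h_\infty(s)=s^{\beta-1}.
\]
Extend each $h_\xi$ by $0$ for $s<0$ and by $1$ for $s>1$.

\begin{lemma}\label{lem:h}
The function $h_\xi(s)$ is continuous on $[0,\infty]\times\R$. Uniformly in $\xi$, it is Lipschitz in $s$ and satisfies $h_\xi(s)=o(s)$ as $s\to0$.
\end{lemma}

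\begin{proof}
By (G2), $g(\xi)\sim\mu_2\xi^{\beta-1}$ as $\xi\to\infty$, and for every $\eta>0$ there is $C_\eta$ such that
\[
|g'(y)-\mu_2(\beta-1)y^{\beta-2}|\le\eta y^{\beta-2}+C_\eta\quad\text{for all }y\ge0 .
\]
Hence $h_\xi'(s)=\xi g'(\xi s)/g(\xi)\to h_\infty'(s)$ uniformly on $[0,1]$ as $\xi\to\infty$. For small $y$ the same inequality holds with $\mu_1,\alpha$ in place of $\mu_2,\beta$ and with $C_\eta=0$, so $h'_\xi\to h_0'$ uniformly as $\xi\to0$. Thus $h'_\xi(s)$ is continuous on the compact set $[0,\infty]\times[0,1]$. Since $h_\xi(0)=h_\xi'(0)=0$ and $h_\xi(1)=1$, the lemma follows.
\end{proof}

\section{Shooting from a compact square}\label{sec:shoot}

Let $Q=[0,1]\times[0,\infty]$. For $z=(t,\xi)\in Q$ consider
\begin{equation}\label{ivp}
v''+\frac{N-1}{r}v'=tv-h_\xi(v),\qquad v(0)=1,\quad v'(0)=0,
\end{equation}
or, in integrated form,
\begin{equation}\label{int}
v(0)=1,\qquad v'(r)=\int_0^r\Big(\frac\sigma r\Big)^{N-1}\big(tv(\sigma)-h_\xi(v(\sigma))\big)\,d\sigma .
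\end{equation}
When $0<\xi<\infty$, a function $v$ with values in $[0,1]$ solves \eqref{ivp} if and only if
\begin{equation}\label{scale}
\lambda=t\,\frac{g(\xi)}{\xi},\qquad u(x)=\xi\,v\Big(\sqrt{g(\xi)/\xi}\;|x|\Big)
\end{equation}
is a classical solution of \eqref{NLS} with $u(0)=\xi$.

By Lemma \ref{lem:h}, Picard iteration and Gronwall's inequality apply to \eqref{int}. They give a unique solution $v_z\in C^2([0,\infty))$, which depends continuously on $z\in Q$ in $C^1([0,R])$ for every $R$. Its energy is
\[
E_z=\tfrac12(v_z')^2+F_z(v_z),\qquad\text{where}\quad F_z(s)=\int_0^sh_\xi(\sigma)\,d\sigma-\tfrac12ts^2,
\]
and it satisfies
\begin{equation}\label{energy}
E_z'=-\frac{N-1}{r}(v_z')^2\le0 .
\end{equation}
We drop the index $z$ when it is fixed. By uniqueness for the Cauchy problem, $v'$ and $F'(v)$ cannot vanish at the same $r>0$ unless $v\equiv1$. In particular, if $v\ge0$ on $[0,\infty)$, then $v>0$.

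Define
\begin{align*}
A&=\{z\in Q:\ v_z(r)<0\text{ for some }r>0\},\\
K&=\{z\in Q:\ v_z\ge0,\ v_z'\le0\text{ and }E_z\ge0\text{ on }[0,\infty)\}.
\end{align*}
These sets are disjoint. By continuous dependence, $A$ is open in $Q$ and $K$ is compact. We write $\partial A$ for the boundary of $A$ relative to $Q$, and $K_\xi=K\cap([0,1]\times\{\xi\})$.

\begin{lemma}\label{lem:A}
The set $A$ contains the side $\{t=0\}$ and does not meet the side $\{t=1\}$. Moreover $\partial A\subset K$.
\end{lemma}

\begin{proof}
If $t=1$, then $v\equiv1$. If $t=0$ and $z\notin A$, then $v>0$, and $v'<0$ on $(0,\infty)$ by \eqref{int}. This contradicts (F2) when $\xi\in\{0,\infty\}$. For the other values of $\xi$ it contradicts (G3), through \eqref{scale}.

Now let $z\in A$ and let $R$ be the first zero of $v$. We claim that
\begin{equation}\label{claim}
E\ge0\quad\text{and}\quad v'\le0\quad\text{on }[0,R].
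\end{equation}
The first inequality follows from \eqref{energy} and $E(R)=\frac12v'(R)^2$. Since $v''(0)=(t-1)/N<0$, we have $v'<0$ for small $r>0$. Suppose that $v'$ has a first zero $r_0\in(0,R)$. Then $F'(v(r_0))=-v''(r_0)\le0$, and equality is excluded by uniqueness. So $F(s)>F(v(r_0))=E(r_0)$ for all $s$ slightly less than $v(r_0)$. But $v$ takes such values in $(r_0,R)$, where $F(v)\le E\le E(r_0)$. This contradiction proves \eqref{claim}.

Finally let $z\in\partial A$, and take $z_n\in A$ with $z_n\to z$. As $z\notin A$ we have $v_z>0$, so the first zero of $v_{z_n}$ tends to $\infty$. Passing to the limit in \eqref{claim} gives $z\in K$.
\end{proof}

For $z\in K$ let $\ell(z)=\lim_{r\to\infty}v_z(r)\in[0,1]$.

\begin{lemma}\label{lem:K}
There are $\eps\in(0,1)$ and $\kappa>0$ such that the following hold for all $z=(t,\xi)\in K$.
\begin{itemize}
\item[(i)] If $v_z(R)\le\eps$, then $v_z(r)\le\eps e^{-\kappa(r-R)}$ for $r\ge R$, and $v_z\in H^1(\RN)$.
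\item[(ii)] If $\ell(z)>0$, then $0<\xi<\infty$, and $sg(s)\le2G(s)$ at $s=\xi\ell(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
As $r\to\infty$, both $E$ and $v$ have finite limits. Hence $(v')^2$ has a limit, which must be $0$. Then $v''\to-F'(\ell)$, and this limit must be $0$ as well. Thus
\begin{equation}\label{limit}
v'\to0,\qquad F'(\ell)=0,\qquad F(\ell)=\lim_{r\to\infty}E(r)\ge0 .
\end{equation}

(i) The compact set $K$ misses $\{t=0\}$, so $t\ge2\kappa^2$ on $K$ for some $\kappa>0$. By Lemma \ref{lem:h} we can fix $\eps\in(0,1)$ such that $h_\xi(s)\le\kappa^2s$ for all $s\in[0,\eps]$ and all $\xi$. Since $v'\le0$, equation \eqref{ivp} gives $v''\ge\kappa^2v$ on $[R,\infty)$. So $e^{-\kappa r}(v'+\kappa v)$ is non-decreasing there, and it tends to $0$. Hence $v'+\kappa v\le0$, which gives the decay. By convexity, $0\le-v'(r+1)\le v(r)$ for $r\ge R$, so $v\in H^1(\RN)$.

(ii) For $0<s\le1$ we have
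\begin{equation}\label{AR}
sF'(s)-2F(s)=\frac{\xi s\,g(\xi s)-2G(\xi s)}{\xi g(\xi)}\quad\text{if }0<\xi<\infty .
\end{equation}
For $\xi=0$ and $\xi=\infty$ the left-hand side equals $(1-\frac2\alpha)s^\alpha$ and $(1-\frac2\beta)s^\beta$ respectively, and so is positive. On the other hand $\ell F'(\ell)-2F(\ell)\le0$ by \eqref{limit}.
\end{proof}

\section{Continuity and intermediate values of the mass}\label{sec:mass}

For $z=(t,\xi)\in K$ put
\[
\rho(z)=w(\xi)\,\|v_z\|_2^2,\qquad\text{where}\quad w(\xi)=\Big(\frac{\xi^{p_c-1}}{g(\xi)}\Big)^{N/2}.
\]
When $0<\xi<\infty$, this is $\|u\|_2^2\in(0,\infty]$ for the function $u$ in \eqref{scale}. By (G2), $w$ extends to a continuous map $[0,\infty]\to[0,\infty]$, with
\[
w(0)=m_0/\|U\|_2^2,\qquad w(\infty)=m_\infty/\|U\|_2^2 .
\]
By Lemma \ref{lem:K}, $0<\|v_z\|_2<\infty$ on $K_0\cup K_\infty$. So the product defining $\rho$ is never of the form $0\cdot\infty$.

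\begin{lemma}\label{lem:rho}
\leavevmode
\begin{itemize}
\item[(i)] The maps $z\mapsto\|v_z\|_2$ and $\rho$ are continuous from $K$ to $[0,\infty]$.
\item[(ii)] We have $\rho=m_0$ on $K_0$ and $\rho=m_\infty$ on $K_\infty$.
\item[(iii)] Up to translation, the positive solutions of \eqref{NLS} are exactly the pairs \eqref{scale} with $v=v_z$, where $z\in K$, $0<\xi<\infty$ and $\rho(z)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $z_n\to z$ in $K$. If $\ell(z)>0$, then $\|v_{z_n}\|_2\to\infty=\|v_z\|_2$ by Fatou's lemma. If $\ell(z)=0$, choose $R$ with $v_z(R)<\eps$. For large $n$ we have $v_{z_n}(R)<\eps$, hence $0\le v_{z_n}(r)\le\min\{1,e^{-\kappa(r-R)}\}$, and dominated convergence gives $\|v_{z_n}\|_2\to\|v_z\|_2$. The continuity of $\rho$ follows.

(ii) This is clear on $K_0$ if $m_0\in\{0,\infty\}$. Otherwise $\alpha=p_c$, and $v_z\in H^1(\RN)$ solves $-\Delta v+tv=v^{p_c-1}$ with $t>0$. By (F3), $v_z=t^{N/4}U(\sqrt t\,\cdot)$, so $\|v_z\|_2=\|U\|_2$. The same argument applies on $K_\infty$.

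(iii) For such a point $z$ we have $t>0$ and $\ell(z)=0$. So $\lambda>0$, and $u\in H^1(\RN)$ by Lemma \ref{lem:K}(i). Conversely, let $(\lambda,u)$ be a positive solution. By (F1) we may assume that $u$ is radial and decreases to $0$. Put $\xi=u(0)$ and $t=\lambda\xi/g(\xi)$. Since $\Delta u(0)\le0$, we have $t\le1$. Thus $z=(t,\xi)\in Q$, and \eqref{scale} holds with $v=v_z$. Finally $E(r)\ge\lim_{\sigma\to\infty}F(v(\sigma))=0$ by \eqref{energy}, so $z\in K$.
\end{proof}

\begin{proposition}\label{ivt}
Let $0\le\xi_1<\xi_2\le\infty$ and $0<a<\infty$. Suppose that $\rho<a$ on one of the sets $K_{\xi_1},K_{\xi_2}$ and $\rho>a$ on the other. Then \eqref{NLS}--\eqref{norm} has a positive radial solution with $\xi_1<u(0)<\xi_2$.
\end{proposition}

\begin{proof}
Assume that $\rho<a$ on $K_{\xi_1}$; in the other case, reverse the inequalities between $\rho$ and $a$ below. The sets
\[
X=\{\xi=\xi_1\}\cup\{z\in K:\rho(z)\le a\},\qquad
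Y=\{\xi=\xi_2\}\cup\{z\in K:\rho(z)\ge a\}
\]
are closed in $Q$. By Lemma \ref{lem:A}, the functions
\[
\varphi(z)=\dist(z,A)-\dist(z,Q\setminus A),\qquad
\psi(z)=\dist(z,X)-\dist(z,Y)
\]
satisfy the hypotheses of (F4) on $[0,1]\times[\xi_1,\xi_2]$. Let $z=(t,\xi)$ be a common zero. From $\varphi(z)=0$ we get $z\in\partial A\subset K\subset X\cup Y$. Then $\psi(z)=0$ gives $z\in X\cap Y$. Since $\rho\le a$ on $K\cap X$ and $\rho\ge a$ on $K\cap Y$, we obtain $\rho(z)=a$. In particular $\xi\ne\xi_1,\xi_2$, and Lemma \ref{lem:rho}(iii) provides the solution.
\end{proof}

\section{Application to normalized solutions}\label{sec:appl}

\subsection{Proof of Theorem \ref{main}}

{\bf(a)} By Lemma \ref{lem:rho}(ii), Proposition \ref{ivt} applies with $\xi_1=0$ and $\xi_2=\infty$.

\smallskip
{\bf(b)} The compact set $\{z\in K:\|v_z\|_2=\infty\}$ misses $K_0$, so it misses $K_\delta$ for some small $\delta>0$. Hence there are constants with $0<a_1\le\rho\le a_2<\infty$ on $K_\delta$. Take $a<a_1$ if $m_0=m_\infty=0$, and $a>a_2$ if $m_0=m_\infty=\infty$. Proposition \ref{ivt}, applied on $[0,\delta]$ and on $[\delta,\infty]$, gives one solution with $u(0)<\delta$ and one with $u(0)>\delta$.

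\smallskip
{\bf(c)} Here $\rho$ is positive and continuous on the compact set $K$, so it is bounded away from $0$. By Lemma \ref{lem:rho}(iii), the mass of every positive solution is a value of $\rho$.

\smallskip
{\bf(d)} Suppose that $sg(s)>2G(s)$ for all $s>0$. By Lemma \ref{lem:K}, $\|v_z\|_2<\infty$ for every $z\in K$. So $\rho$ is finite and continuous on $K$, hence bounded. The two lemmas below deal with equality in (G4) and with the converse. \qed

\subsection{Sharpness of condition (G4)}

In this subsection $m_0,m_\infty<\infty$, so that $w$ is bounded.

\begin{lemma}
If $N\ge2$ and $sg(s)\ge2G(s)$ for all $s>0$, the masses of the positive solutions are bounded.
\end{lemma}

\begin{proof}
Let $z\in K$ correspond to a positive solution, and choose $R$ with $v(R)=\eps$. By \eqref{energy}, the Cauchy--Schwarz inequality and Lemma \ref{lem:K}(i),
\[
E(R)\ge\int_R^{R+1}\frac{v'(r)^2}{r}\,dr\ge\frac{(v(R)-v(R+1))^2}{R+1}\ge\frac{\eps^2(1-e^{-\kappa})^2}{R+1}.
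\]
On the other hand, \eqref{AR} and $0<v\le1$ give, for $r\le R$,
\[
-\Delta\log v=\frac{vF'(v)+(v')^2}{v^2}\ge\frac{2E}{v^2}\ge2E(R).
\]
Integrating twice, we find $\log(1/\eps)\ge E(R)R^2/N$. Together the two estimates bound $R$ independently of $z$. By Lemma \ref{lem:K}(i), $\|v_z\|_2$ is then bounded, and so is $\rho(z)$.
\end{proof}

For the converse, and only there, we use the existence theorem of \cite{BL} for $N\ge3$ and \cite{BGK} for $N=2$, in the following special case. \emph{Let $f$ be odd and Lipschitz on $\R$, with $f'(0)<0$ and $\int_0^\zeta f>0$ for some $\zeta>0$. Then $-\Delta u=f(u)$ has a classical solution $u>0$ in $H^1(\RN)$ which tends to $0$ at infinity.}

\begin{lemma}
If (G4) fails, there are positive solutions of arbitrarily large mass.
\end{lemma}

\begin{proof}
Let $N=1$, and take $b>0$ with $bg(b)\le2G(b)$. Suppose that $\ell(z)=0$ for some $z=(t,b)\in K$. Then $E\equiv0$ by \eqref{energy} and \eqref{limit}, and $E(0)=0$ reads $t=2G(b)/(bg(b))\ge1$. So $t=1$ and $v\equiv1$, a contradiction. Thus $\rho=\infty$ on $K_b$, and Proposition \ref{ivt} on $[0,b]$ yields every mass $a>m_0$.

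Let $N\ge2$, and take $b>0$ with $bg(b)<2G(b)$. Then
\[
\Lambda:=\max_{0<s\le b}\frac{2G(s)}{s^2}>\frac{g(b)}b .
\]
Choose $\lambda_n\in(g(b)/b,\Lambda)$ with $\lambda_n\to\Lambda$. The theorem just quoted applies to the odd extension of $f_n(s)=g(\min\{s,b\})-\lambda_ns$, and gives a solution $u_n$. Since $f_n<0$ on $[b,\infty)$, we have $\max u_n<b$. So $(\lambda_n,u_n)$ is a positive solution of \eqref{NLS}.

Let $z_n=(t_n,\xi_n)\in K$ be the corresponding points. Along a subsequence, $z_n\to z=(t,\xi)\in K$ with $\xi\le b$. We have $\xi>0$ because $g(\xi_n)/\xi_n\ge\lambda_n$. Therefore $tg(\xi)/\xi=\Lambda$, and
\[
E_z(0)=\frac{2G(\xi)-\Lambda\xi^2}{2\xi g(\xi)}\le0 .
\]
As $E_z$ is non-negative and non-increasing, it vanishes identically. Since $N\ge2$, \eqref{energy} forces $v_z\equiv1$. Hence $\|u_n\|_2^2=\rho(z_n)\to\rho(z)=\infty$.
\end{proof}

\begin{remark}
Condition (G4) can fail under (G1)--(G3) for any $N$, $\alpha$ and $\beta$, so it is needed in each of the four entries marked $\dagger$. Take $g(s)=\exp\int_1^sq(\sigma)\sigma^{-1}\,d\sigma$, where $q$ is continuous, $0\le q\le\max\{\alpha,\beta\}-1$, $q=\alpha-1$ near $0$, $q=\beta-1$ near $\infty$ and $q=0$ on $[1,2]$. Then (G1) and (G2) hold. Also $sg(s)\le\max\{\alpha,\beta\}\,G(s)$, which gives (G3) by the Pohozaev criterion in \cite[Remark 1.1(ii)]{JZZ}. But $g=1$ on $[1,2]$, so $2G(2)>2g(2)$.
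\end{remark}

\end{document}
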